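\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Classification of second-order conformally flat superintegrable systems by Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Capel and Kress proved, using invariant theory and Gr\"obner bases, that the nondegenerate second-order superintegrable systems on three-dimensional conformally flat spaces fall into ten conformal (St\"ackel) classes.
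This paper gives a proof that can be checked by hand.
Every such system has potential $\theta(aX^{-2})$, where $X$ is the vector of pentaspherical coordinates, regarded as an element of a five-dimensional commutative Frobenius algebra $(\cA,\theta)$, and $a\in\cA$ holds the parameters.
Two systems are conformally equivalent exactly when their algebras are isomorphic, and there are ten such algebras.
The same formula yields the foliation of the seven-dimensional space of binary sextics by conformal classes, and the varieties that separate its leaves.
\end{abstract}

\section{Introduction}

A second-order superintegrable system in three dimensions has five functionally independent constants of the motion that are quadratic in the momenta.
It is nondegenerate when its potential carries five linear parameters, counting the additive constant.
Kalnins, Kress and Miller developed the structure theory of these systems on conformally flat spaces and used separation of variables to list them \cite{KKM3,KKM4,KKM07}.
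With Post, they rewrote them as conformally superintegrable systems on flat space, and reduced the classification to an orbit problem for a nonlinear action of the conformal group on $\C^{10}$ \cite{KKMP}.

Capel and Kress \cite{CK} solved that problem and found exactly ten classes.
They attach a binary sextic to each regular point of a system and follow its roots as the point moves.
Their argument uses the 26 basic covariants of the sextic, together with computer calculations of the differential closures and radicals of a series of polynomial ideals.
Limits between the ten classes were constructed afterwards in Ref.~\cite{CKP}.

The proof given here replaces the orbit problem by the following statement.
\begin{quote}
\emph{Conformal classes of nondegenerate systems in three dimensions are in bijection with isomorphism classes of five-dimensional commutative Frobenius algebras over $\C$.}
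\end{quote}
Listing these algebras takes one paragraph.
From the theory of superintegrable systems we import only the $(4\Rightarrow5)$ theorem of Ref.~\cite{KKMP}, which is also the starting point of Ref.~\cite{CK}.
We do not use the explicit structure equations, their integrability, or any result of Ref.~\cite{CK}.

\subsection{Algebras Classifying Superintegrable Systems}

The argument has three steps.
A system is determined by the value of a symmetric tensor $P_{ijk}$ at one point (Section~\ref{sec:systems}).
Every five-dimensional commutative Frobenius algebra gives a system in closed form (Section~\ref{sec:action}).
Every value of $P_{ijk}$ arises from exactly one such algebra (Section~\ref{sec:algebra}).
Section~\ref{sec:full} then lists the classes and describes their sextics.

The first step is known.
It goes back to Refs.~\cite{KKM3,KKMP}, and Kress, Sch\"obel and Vollmer gave it a tensorial form in all dimensions \cite{KSV1,KSV2}.
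We include a short proof that avoids computing the structure equations.

The closest work to the other two steps is due to Vollmer \cite{Vol1,Vol2}.
He encodes abundant systems on flat $n$-space by $n$-dimensional, possibly non-unital, Frobenius algebras, and treats nonzero constant curvature by passing to a cone.
In Ref.~\cite{Vol2} he builds systems from semisimple and nilpotent algebras by a Neumann series, and finds by comparison with the existing classification that these account for the three-dimensional systems.
Classifying systems through Frobenius algebras is also proposed in Ref.~\cite[Problem~52]{BKM}.
The algebra used here is unital and has dimension $n+2$.
Its isomorphism class depends neither on the base point nor on the metric in the conformal class, which is why no orbit analysis is needed.

Several other ingredients are borrowed.
Pentaspherical coordinates, and the form $\sum a_\nu/X_\nu^2$ of the generic potential, appear in Ref.~\cite{KKMP}, following B\^ocher \cite{Bocher}.
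Our constants of the motion are an algebra-valued version of the Ermakov--Lewis invariant \cite{Lewis}.
Lemma~\ref{lem:operators} is closely related to the description by cubic forms of finite schemes apolar to a quadric, due to Ranestad and Schreyer \cite{RS}; see also Ref.~\cite{JRS}.
The list of small algebras is classical (see, e.g., Ref.~\cite{Poonen}), and the classifying sextic is that of Ref.~\cite{CK}.

\section{Conformally Superintegrable Systems}\label{sec:systems}

We work locally over $\C$ with holomorphic functions.
Repeated Latin indices are summed from $1$ to $3$, and a comma denotes differentiation.
Let $H=p_ip_i+V(x)$.
A function $L=K_{ij}(x)p_ip_j+W(x)$, with $K$ symmetric, is a \emph{conformal symmetry} if $\{L,H\}=2\omega_ip_iH$ for some functions $\omega_i(x)$.
Comparing powers of $p$, this means
\begin{align}
 K_{ij,k}+K_{jk,i}+K_{ki,j}&=\delta_{ij}\omega_k+\delta_{jk}\omega_i+\delta_{ki}\omega_j,\label{eq:killing}\\
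 W_{,i}&=K_{ij}V_{,j}+\omega_iV.\label{eq:W}
\end{align}
The symmetries $h(x)H$ are trivial, and subtracting one makes $K$ trace-free.
The Hamiltonian is \emph{conformally superintegrable} if it has four conformal symmetries that are functionally independent on $H=0$.
As in Refs.~\cite{KKMP,CK}, their matrices $K$ and the identity matrix are required to be linearly independent at a generic point.

\subsection{Nondegenerate Potentials}

A linear family $\cV$ of potentials is \emph{nondegenerate}, or \emph{maximum-parameter}, if it is the solution space of equations
\begin{equation}\label{eq:V}
 V_{,ij}=T_{ijk}V_{,k}+\tau_{ij}V+\delta_{ij}u
\end{equation}
and the five values $V,V_{,k},u$ can be prescribed freely at a regular point.
Here $T$ and $\tau$ are symmetric in $i,j$, and $u$ is an auxiliary unknown whose elimination leaves the five equations of Ref.~\cite{CK}.
Cross-differentiating \eqref{eq:V} expresses $u_{,l}$ linearly in $V,V_{,k},u$, so a solution is determined by its five initial values.

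Call $K$ \emph{admissible} if it satisfies \eqref{eq:killing}, and \eqref{eq:W} can be solved for $W$ for every $V\in\cV$.
The family is conformally superintegrable if the four symmetries above, for generic $V\in\cV$, can be chosen with admissible $K$.

\begin{theorem}[The $(4\Rightarrow5)$ theorem \cite{KKMP}; see also \cite{KKM3}]\label{thm:45}
If a nondegenerate family in three dimensions is conformally superintegrable, then at a regular point every symmetric matrix is the value of an admissible $K$.
\end{theorem}

From now on a \emph{system} is a nondegenerate family with the property in the conclusion of Theorem~\ref{thm:45}.
Every system is conformally superintegrable.
To see this, fix a regular point and $p\ne0$, and take $V=-p_ip_i$ at that point.
The $p$-gradients $2Kp$ of the symmetries fill $\C^3$.
The symmetries with $Kp=0$ have $x$-gradients $K\nabla V$ plus terms not involving $\nabla V$, and for generic $\nabla V$ these span at least two dimensions.
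So there are five independent differentials, of which $dH$ can be taken as one.

\subsection{St\"ackel Equivalence}

A conformal map $\varphi$ with $\varphi^*(dx_idx_i)=\kappa\,dx_idx_i$ carries a system $\cV$ to the system $\{\kappa\cdot(V\circ\varphi):V\in\cV\}$.
Two systems are in the same \emph{conformal class} if they are related by such maps and by moving the regular point, that is, by analytic continuation.

A nondegenerate superintegrable Hamiltonian for the metric $\lambda\,dx_idx_i$ becomes, after multiplication by $\lambda$, a system containing the potential $\lambda$.
Conversely, let $0\neq\lambda\in\cV$, and write $W_V$ for a solution of \eqref{eq:W}.
The trajectories of $H/\lambda$ with energy $E$ are reparametrised zero-energy trajectories of $H-E\lambda$, so $H/\lambda$ has the true symmetries $K_{ij}p_ip_j+W_V-W_\lambda H/\lambda$.
This is the St\"ackel transform \cite{Boyer,KKMP}.
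The conformal classes of systems are therefore the St\"ackel classes of nondegenerate superintegrable systems on conformally flat spaces.

\subsection{The Structure Tensor}

A system determines $T$ and $\tau$ up to terms proportional to $\delta_{ij}$, which can be absorbed into $u$.
For a totally symmetric tensor $P$ and a symmetric matrix $K$, put
\[
 (\Gamma^P_kK)_{ij}=K_{im}P_{mjk}+K_{jm}P_{mik}-2K_{km}P_{mij}.
\]
This vanishes for $K=\delta$.
So $\Gamma^P_k$ acts on the space $\cS$ of symmetric matrices modulo multiples of $\delta$.

\begin{lemma}\label{lem:P}
For any system there is a unique choice of $T$ that is totally symmetric.
Write this choice as $T=-3P$.
Then every admissible $K$ satisfies
\begin{align}
 K_{ij,k}&=(\Gamma^P_kK)_{ij}+\delta_{ij}\omega_k,\label{eq:dK}\\
 \omega_{i,j}-\omega_{j,i}&=K_{jm}\tau_{mi}-K_{im}\tau_{mj}.\label{eq:tau}
\end{align}
\end{lemma}

\begin{proof}
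Put $D_{ijk}=K_{ij,k}-\delta_{ij}\omega_k$, and substitute \eqref{eq:V} into the condition $W_{,ij}=W_{,ji}$.
The terms in $u$ cancel.
The coefficient of $V$ gives \eqref{eq:tau}, and that of $V_{,k}$ gives
\begin{equation}\label{eq:BD}
 D_{ikj}-D_{jki}=K_{jm}T_{mik}-K_{im}T_{mjk}.
\end{equation}
Contracting with $\epsilon_{ijk}$ kills the left side.
Hence $K_{jm}\epsilon_{jik}T_{mik}=0$ for all symmetric $K$, so the matrix $\epsilon_{jik}T_{mik}$ is skew in $j,m$.
Adding $\delta_{mi}t_k$ to $T_{mik}$ adds $\epsilon_{jmk}t_k$ to this matrix.
Exactly one $t$ makes it zero, that is, makes $T$ totally symmetric.

By \eqref{eq:killing} the cyclic sum of $D$ vanishes, so
$3D_{ijk}=(D_{ijk}-D_{kji})+(D_{jik}-D_{kij})$.
Applying \eqref{eq:BD} to both brackets gives \eqref{eq:dK}.
\end{proof}

We call $P$ the \emph{structure tensor}.
Its ten components are linear combinations of the ten functions $(\mathbf Q,\mathbf R,\mathbf S)$ of Ref.~\cite{CK}.
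The next lemma will show that $P$ determines its own derivatives.

\begin{lemma}\label{lem:inj}
Let $N_1,N_2,N_3$ be totally symmetric tensors of rank three.
If $\Gamma_k^{N_l}=\Gamma_l^{N_k}$ on $\cS$ for all $k,l$, then $N_1=N_2=N_3=0$.
\end{lemma}

\begin{proof}
Write $N_{ijkl}$ for the components of $N_l$.
Let $\xi\neq0$ be a null vector.
Apply the hypothesis to $K_{ij}=y_iy_j$ and contract with $\xi_i\xi_j$, which annihilates $\delta$.
The result is
\begin{equation}\label{eq:wedge}
 (y\cdot\xi)\,C(y,\xi)=y\wedge E_\xi(y),
\end{equation}
where $C(y,\xi)_{kl}=(N_{ijkl}-N_{ijlk})y_i\xi_j$ and $E_\xi(y)_l=N_{ijkl}y_i\xi_j\xi_k$.
Thus every nonzero $y\in\xi^\perp$ is an eigenvector of the linear map $E_\xi$.
It follows that $E_\xi(y)=c_\xi y+(y\cdot\xi)m_\xi$ for a scalar $c_\xi$ and a vector $m_\xi$.
Then \eqref{eq:wedge} gives $C(y,\xi)=y\wedge m_\xi$ for all $y$.

Since $C$ is symmetric in its two arguments, $\eta\wedge m_\xi=\xi\wedge m_\eta$ for all nonzero null $\xi,\eta$.
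Hence $\xi\wedge\eta\wedge m_\xi=0$.
The null vectors $\eta$ span $\C^3$, so $m_\xi=d_\xi\xi$ for a scalar $d_\xi$.
Now $d_\xi=-d_\eta$ whenever $\xi,\eta$ are independent, and comparing three null directions gives $d_\xi=0$.
So $C=0$, the tensor $N$ is totally symmetric, and $N_{ijkl}\xi_i\xi_j=c_\xi\delta_{kl}$.

The quartic $N(y,y,y,y)$ therefore vanishes on the null cone, and equals $(y\cdot y)h(y)$ for a quadratic form $h$.
Its Hessian at a null vector $\xi$ is
\[
 12c_\xi\delta=2h(\xi)\delta+2\big(\xi\otimes\nabla h(\xi)+\nabla h(\xi)\otimes\xi\big).
\]
The bracket is a multiple of $\delta$ of rank at most two, so it is zero.
Thus $\nabla h$ vanishes on the null cone, and $h=0$.
\end{proof}

\begin{theorem}\label{thm:unique}
A system is determined by the value of its structure tensor at one regular point $x_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:dK}, admissible tensors satisfy $K_{,k}=\Gamma^P_kK$ in $\cS$, and their values span $\cS$ at each point near $x_0$.
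Equality of mixed derivatives gives
\[
 \Gamma_k^{P_{,l}}-\Gamma_l^{P_{,k}}=\Gamma_l^P\Gamma_k^P-\Gamma_k^P\Gamma_l^P\qquad\text{on }\cS.
\]
By Lemma~\ref{lem:inj}, the left side is an injective linear function of the first derivatives of $P$.
A fixed left inverse turns the equation into $P_{,l}=F_l(P)$, with quadratic maps $F_l$ that are the same for all systems.
So $P(x_0)$ determines the Taylor series of $P$.

Two systems with the same $P$ have the same trace-free admissible tensors, by \eqref{eq:dK}, and hence the same $\omega$'s.
By \eqref{eq:tau}, the difference of their matrices $\tau$ commutes with all symmetric matrices, so it is a multiple of $\delta$.
The two systems therefore solve the same equations \eqref{eq:V}.
\end{proof}

\section{Frobenius Algebras and the Conformal Group}\label{sec:action}

All algebras below are commutative, associative, unital and finite-dimensional over $\C$.
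An algebra $\cA$ is \emph{Frobenius} if it has a linear form $\theta$ for which $\ip ab=\theta(ab)$ is nondegenerate.
An algebra is a product of local algebras.
Each local factor gives one character $\chi:\cA\to\C$, and an element is invertible when no character vanishes on it.

\subsection{Pentaspherical Coordinates}

A \emph{frame} of a five-dimensional inner product space is a basis $(e_0,e_1,e_2,e_3,e_\infty)$ with $\ip{e_0}{e_\infty}=1$, $\ip{e_i}{e_j}=\delta_{ij}$, and all other products zero.
Given a frame, set
\[
 X(x)=e_0+x_ie_i-\tfrac12r^2e_\infty,\qquad X_i=X_{,i}=e_i-x_ie_\infty,\qquad r^2=x_ix_i.
\]
The vectors $X(x)$ are exactly the null vectors with $\ip X{e_\infty}=1$.
For each $x$, the basis $(X,X_1,X_2,X_3,e_\infty)$ is again a frame, and $X_{,ij}=-\delta_{ij}e_\infty$.

\subsection{The System of an Algebra}

\begin{theorem}\label{thm:model}
Let $(\cA,\theta)$ be a five-dimensional Frobenius algebra with a frame.
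Then
\begin{equation}\label{eq:model}
 \cV=\big\{\,\theta\big(aX(x)^{-2}\big):a\in\cA\,\big\}
\end{equation}
is a system.
Its regular points are those where $X$ is invertible, and its structure tensor is
\begin{equation}\label{eq:Pmodel}
 P_{ijk}=\theta\big(X_iX_jX_kX^{-1}\big).
\end{equation}
\end{theorem}

\begin{proof}
For each character $\chi$, the polynomial $\chi(X)$ is nonzero and $\chi(X)^{-2}$ lies in $\cV$.
So $X$ is generically invertible, and the points where it is not are singular.

Suppose that $X$ is invertible.
Put $V=\theta(aX^{-2})$, $b=aX^{-3}$ and $\mu=\ip b{e_\infty}$.
Then $V=\ip bX$ and $V_{,i}=-2\ip b{X_i}$.
Expanding in the moving frame gives
\begin{equation}\label{eq:expand}
 b=\mu X-\tfrac12V_{,i}X_i+Ve_\infty,\qquad
 X_iX_jX^{-1}=\sigma_{ij}X+P_{ijk}X_k+\delta_{ij}e_\infty,
\end{equation}
with $P$ as in \eqref{eq:Pmodel} and $\sigma_{ij}=\theta(X_iX_jX^{-1}e_\infty)$.
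Hence
\[
 V_{,ij}=6\ip b{X_iX_jX^{-1}}+2\delta_{ij}\mu=-3P_{ijk}V_{,k}+6\sigma_{ij}V+8\delta_{ij}\mu.
\]
This has the form \eqref{eq:V}.
The five initial values are free because $b$ is arbitrary at any one point.

Along the flow $\dot x=p$, $\dot p=-\frac12\nabla V$ of $H/2$ we have, by \eqref{eq:expand},
\[
 \ddot X=-p_ip_i\,e_\infty-\tfrac12V_{,i}X_i=aX^{-3}-\mu X-He_\infty.
\]
Put $U_0=X^2$, $U_1=X\dot X$ and $U_2=\dot X^2+aX^{-2}$.
Modulo $H$,
\[
 \dot U_0=2U_1,\qquad \dot U_1=U_2-\mu U_0,\qquad \dot U_2=-2\mu U_1.
\]
So for every symmetric bilinear form $B$ on $\cA$, the function
\[
 L_B=B(U_0,U_2)-B(U_1,U_1)
\]
has $\dot L_B\equiv0$ modulo $H$, and is a conformal symmetry.
Its quadratic part
\[
 K_{ij}=B(X^2,X_iX_j)-B(XX_i,XX_j)
\]
does not involve $a$, so it is admissible.
At a given point the elements $X^2,XX_1,XX_2,XX_3$ are linearly independent.
We may thus choose $B(X^2,\cdot)=0$ and $B(XX_i,XX_j)$ arbitrary, which makes $K$ arbitrary at that point.
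\end{proof}

\subsection{Change of Frame}

By Liouville's theorem, the local conformal maps of $\C^3$ are exactly the maps $\varphi$ defined by $gX(x)=c(x)X(\varphi(x))$ with $g$ orthogonal.
For such a map the conformal factor is $c^{-2}$, and
\[
 c^{-2}\,\theta\big(aX(\varphi(x))^{-2}\big)=\theta\big(a(gX(x))^{-2}\big).
\]
Thus \emph{a conformal transformation of \eqref{eq:model} is the same thing as a change of frame}.

The form $\theta$ is also immaterial.
Any other Frobenius form is $\theta'(y)=\theta(d^2y)$ for an invertible $d$, since invertible elements have square roots (use the binomial series in each local factor).
Multiplication by $d$ takes $\theta'$-frames to $\theta$-frames, and $\theta'(aX^{-2})=\theta\big(d^4a\,(dX)^{-2}\big)$.
So the conformal class of \eqref{eq:model} depends only on the isomorphism class of $\cA$.

\section{The Algebra of a System}\label{sec:algebra}

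\begin{lemma}\label{lem:operators}
Fix a frame of $\C^5$ and a totally symmetric tensor $P_{ijk}$.
There is a unique triple of commuting self-adjoint operators $M_1,M_2,M_3$ such that
\[
 M_ie_0=e_i,\qquad \ip{M_ie_j}{e_k}=P_{ijk}.
\]
Their entries are polynomials in $P$.
\end{lemma}

\begin{proof}
The self-adjoint operators that satisfy the two displayed conditions are given by
\begin{equation}\label{eq:M}
 M_ie_0=e_i,\qquad M_ie_j=\sigma_{ij}e_0+P_{ijk}e_k+\delta_{ij}e_\infty,\qquad M_ie_\infty=\rho_ie_0+\sigma_{ij}e_j,
\end{equation}
with $\sigma_{ij}$ and $\rho_i$ arbitrary.
The commutators $\Omega_{ij}=[M_i,M_j]$ are skew-adjoint, and they kill $e_0$ exactly when $\sigma$ is symmetric.
Assume this.
Next,
\[
 \ip{\Omega_{ij}e_k}{e_l}=P_{jkm}P_{ilm}-P_{ikm}P_{jlm}
 +\sigma_{jk}\delta_{il}+\delta_{jk}\sigma_{il}-\sigma_{ik}\delta_{jl}-\delta_{ik}\sigma_{jl}.
\]
In three dimensions, a tensor that is skew in $i,j$ and in $k,l$ vanishes if its contraction over $i,l$ does, as for the curvature and Ricci tensors.
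So this block is zero exactly when
\begin{equation}\label{eq:sigma}
 \sigma_{jk}+\sigma_{mm}\delta_{jk}=P_{jim}P_{kim}-P_{jkm}P_{mii}.
\end{equation}
This has a unique solution $\sigma$, which is symmetric.

The only entries of $\Omega_{ij}$ that remain are
\[
 \ip{\Omega_{ij}e_k}{e_\infty}=P_{jkm}\sigma_{im}-P_{ikm}\sigma_{jm}+\delta_{jk}\rho_i-\delta_{ik}\rho_j=:\epsilon_{ijl}Z_{lk}.
\]
The vector $\rho$ contributes $\epsilon_{lmk}\rho_m$ to $Z_{lk}$.
So exactly one $\rho$ makes $Z$ symmetric, namely
\begin{equation}\label{eq:rho}
 2\rho_i=P_{ijm}\sigma_{jm}-\sigma_{im}P_{mjj}.
\end{equation}
Write $\Omega_l=\frac12\epsilon_{ijl}\Omega_{ij}$, so that $\Omega_le_j=Z_{lj}e_0$.
The Jacobi identity says that $[M_l,\Omega_l]=0$, and therefore
\[
 0=\ip{[M_l,\Omega_l]e_j}{e_k}=\ip{\Omega_le_j}{M_le_k}+\ip{M_le_j}{\Omega_le_k}=Z_{kj}+Z_{jk}.
\]
Thus $Z$ is both symmetric and skew.
So $Z=0$ and the operators commute.
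\end{proof}

Let $\cA_P$ be the unital algebra generated by $M_1,M_2,M_3$.

\begin{theorem}\label{thm:bijection}
Every system has the form \eqref{eq:model}.
The isomorphism class of $\cA_{P(x)}$ is the same at all regular points $x$.
Assigning it to the system is a bijection from conformal classes of systems to isomorphism classes of five-dimensional Frobenius algebras.
\end{theorem}

\begin{proof}
Let $P$ be any totally symmetric tensor.
The map $\cA_P\to\C^5$, $a\mapsto ae_0$, is onto, since by \eqref{eq:M} the vectors $e_0$, $M_ie_0$, $M_1^2e_0$ form a basis.
It is one-to-one, since by commutativity an operator that kills $e_0$ kills $\cA_Pe_0=\C^5$.
Put $\theta(a)=\ip{ae_0}{e_0}$, so that $\theta(ab)=\ip{ae_0}{be_0}$.
Then $\cA_P$ is a five-dimensional Frobenius algebra, with a frame in which $e_0=1$ and $e_i=M_i$.
By \eqref{eq:Pmodel}, the structure tensor of its system at $x=0$ is $\theta(M_iM_jM_k)=P_{ijk}$.
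Given any system, translate a regular point to $0$ and apply this to its structure tensor there.
By Theorem~\ref{thm:unique}, the system has the form \eqref{eq:model}.

Now take the system of any $(\cA,\theta)$, in any frame, at any regular point $x$.
The operators of multiplication by $X_iX^{-1}$ commute and are self-adjoint.
They satisfy the conditions of Lemma~\ref{lem:operators} for the frame $(X,X_i,e_\infty)$ and the tensor $P(x)$.
By uniqueness they generate $\cA_{P(x)}$.
This algebra is five-dimensional and consists of multiplication operators of $\cA$, so $\cA_{P(x)}\cong\cA$.

The algebra is therefore unchanged by moving the regular point and by changing the frame, so it is an invariant of the conformal class.
Every $\cA$ occurs, by Theorem~\ref{thm:model}.
Isomorphic algebras give the same class, by the end of Section~\ref{sec:action}.
\end{proof}

\section{The Full Classification}\label{sec:full}

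\subsection{The Ten Classes}

Define the local algebras
\[
 \cT_k=\C[t]/(t^k),\qquad
 \cG_k=\C[t_1,\dots,t_k]/(t_it_j-\delta_{ij}t_1^2)\quad(k=2,3),\qquad
 \cF=\C[s,t]/(st,\,s^2+6t^3).
\]
Their dimensions are $k$, $k+2$ and $5$.
The constant $6$ is chosen only to match the potentials of Ref.~\cite{CK}.

\begin{lemma}\label{lem:local}
The local Frobenius algebras of dimension at most five are $\cT_1=\C$, $\cT_2,\dots,\cT_5$, $\cG_2$, $\cG_3$ and $\cF$.
No two of them are isomorphic.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal and $h_i=\dim\fm^i/\fm^{i+1}$.
The socle, that is, the annihilator of $\fm$, equals $\fm^\perp$ and so is one-dimensional.
It is therefore the last nonzero power of $\fm$.
If $h_1\le1$, the algebra is some $\cT_k$.
Otherwise $(h_1,h_2,\dots)$ is $(2,1)$, $(3,1)$ or $(2,1,1)$.

In the first two cases, multiplication is a quadratic form on $\fm/\fm^2$ with values in $\fm^2$.
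It is nondegenerate because the socle is $\fm^2$, and diagonalising it gives $\cG_2$ or $\cG_3$.

In the last case, choose generators $s,t$ with $t^2\notin\fm^3$.
Subtract a multiple of $t$ from $s$ so that $st\in\fm^3$.
Then $st^2=0$, so $t^3$ spans $\fm^3$, and subtracting a multiple of $t^2$ from $s$ gives $st=0$.
Now $s^2$ lies in the span of $t^2,t^3$ and is killed by $t$, so $s^2=\gamma t^3$.
Here $\gamma\ne0$, since $s$ is not in the socle.
Rescaling $s$ gives $\cF$.

Each listed algebra is Frobenius, with $\theta$ the coefficient of the top monomial $t^{k-1}$, $t_1^2$ or $t^3$.
The numbers $h_i$ distinguish them.
\end{proof}

\begin{theorem}[Capel and Kress]\label{thm:ten}
There are exactly ten conformal classes of nondegenerate second-order conformally superintegrable systems on three-dimensional conformally flat spaces.
They are represented by the potentials in Table~\ref{tab:ten}.
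Every nondegenerate second-order superintegrable system on such a space is St\"ackel equivalent to exactly one of these.
\end{theorem}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
Class & Algebra & $X(x)$, followed by a basis of $\cV$\\
\hline\hline
$S$ & $\C^5$ & $\big(x_1,\ x_2,\ x_3,\ \frac12(1-r^2),\ \frac i2(1+r^2)\big)$\\
 & & $x_1^{-2},\quad x_2^{-2},\quad x_3^{-2},\quad (1-r^2)^{-2},\quad (1+r^2)^{-2}$\\
\hline
$I$ & $\cT_2\times\C^3$ & $\big(1-\frac12r^2t,\ x_1,\ x_2,\ x_3\big)$\\
 & & $1,\quad r^2,\quad x_1^{-2},\quad x_2^{-2},\quad x_3^{-2}$\\
\hline
$II$ & $\cT_2\times\cT_2\times\C$ & $\big(1-\frac12r^2t,\ w+\frac12\bar wt,\ x_3\big)$\\
 & & $1,\quad r^2,\quad w^{-2},\quad \bar ww^{-3},\quad x_3^{-2}$\\
\hline
$IV$ & $\cT_3\times\C^2$ & $\big(1+x_1t-\frac12r^2t^2,\ x_2,\ x_3\big)$\\
 & & $1,\quad x_1,\quad r^2+3x_1^2,\quad x_2^{-2},\quad x_3^{-2}$\\
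\hline
$V$ & $\cT_3\times\cT_2$ & $\big(1+x_3t-\frac12r^2t^2,\ w+\frac12\bar wt\big)$\\
 & & $1,\quad x_3,\quad r^2+3x_3^2,\quad w^{-2},\quad \bar ww^{-3}$\\
\hline
$VI$ & $\cT_4\times\C$ & $\big(1+\bar wt+wt^2-r^2t^3,\ x_3\big)$\\
 & & $1,\quad \bar w,\quad 2w-3\bar w^2,\quad x_3^2+4w\bar w-2\bar w^3,\quad x_3^{-2}$\\
\hline
$VII$ & $\cT_5$ & $1+wt-\frac12x_3t^2+\frac18\bar wt^3-\frac18r^2t^4$\\
 & & $1,\quad w,\quad 3w^2+x_3,\quad 16w^3+12wx_3+\bar w,\quad 5w^4+6w^2x_3+r^2$\\
\hline
$OO$ & $\cG_2\times\C$ & $\big(1+x_1t_1+x_2t_2-\frac12r^2t_1^2,\ x_3\big)$\\
 & & $1,\quad x_1,\quad x_2,\quad 4x_1^2+4x_2^2+x_3^2,\quad x_3^{-2}$\\
\hline
$A$ & $\cF$ & $1+\bar wt-3wt^2+x_3s+3r^2t^3$\\
 & & $1,\quad \bar w,\quad x_3,\quad \bar w^2+2w,\quad \bar w^3+6r^2$\\
\hline
$O$ & $\cG_3$ & $1+x_1t_1+x_2t_2+x_3t_3-\frac12r^2t_1^2$\\
 & & $1,\quad x_1,\quad x_2,\quad x_3,\quad r^2$\\
\hline
\end{tabular}
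\caption{The ten classes, named as in Ref.~\cite{CK}, with $w=x_1+ix_2$ and $\bar w=x_1-ix_2$.
The form $\theta$ is the sum, over the local factors, of the coefficient of the top monomial.
On $\cT_4$, $\cT_5$ and $\cF$ this coefficient is multiplied by $\frac12$, $4$ and $-\frac16$ respectively.}
\label{tab:ten}
\end{table}

\begin{proof}
An algebra is Frobenius exactly when its local factors are.
By Lemma~\ref{lem:local}, those of dimension five are the seven products of $\cT_k$'s, one for each partition of $5$, together with $\cG_2\times\C$, $\cF$ and $\cG_3$.
Theorem~\ref{thm:bijection} gives ten classes.

In each row of the table, the constant, linear and quadratic terms of $X(x)$ define a frame.
The potentials \eqref{eq:model} are spanned by the components of $X^{-2}$.
These are read off from $(1+n)^{-2}=1-2n+3n^2-4n^3+5n^4$ for nilpotent $n$.
\end{proof}

\subsection{The Foliation of the Space of Sextics}

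Parametrise the null directions by $\xi(z)=\big(\frac12(z^2-1),\frac1{2i}(z^2+1),z\big)$, so that $dw(\xi)=z^2$ and $d\bar w(\xi)=-1$.
Put
\[
 f(z)=P_{ijk}\xi_i\xi_j\xi_k.
\]
The map $P\mapsto f$ is onto the space $\C^7$ of binary sextics, and its kernel consists of the tensors $s_i\delta_{jk}+s_j\delta_{ki}+s_k\delta_{ij}$.
By Schur's lemma, $f$ is the classifying sextic of Ref.~\cite{CK}, up to a constant factor and a fractional linear change of $z$.

Consider the frames of $\cA$ whose first vector lies on a given invertible null line.
They are related by three operations, whose effect on $P(0)=\theta(e_ie_je_ke_0^{-1})$ is immediate.
An orthogonal change of the $e_i$ transforms $P$ as a tensor.
Rescaling $e_0$ and $e_\infty$ rescales $P$.
The shift $e_i\mapsto e_i+s_ie_0$, with $e_\infty$ adjusted, adds $s_i\delta_{jk}+s_j\delta_{ki}+s_k\delta_{ij}$.
So these frames produce exactly the tensors whose sextics lie in one $GL(2,\C)$-orbit.

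In particular, the class of a system depends only on its sextic at one regular point.
The space $\C^7$ is thus partitioned into ten \emph{leaves}, one for each class.
Write $\cA_f$ for $\cA_P$, where $P$ is the trace-free tensor with sextic $f$.
It has the basis $b_0=1$, $b_i=M_i$, $b_4=M_1^2$, given explicitly by \eqref{eq:M}--\eqref{eq:rho}.
Define the polynomial
\[
 \Delta(f)=\det\big(\tr(b_\alpha b_\beta)\big)_{0\le\alpha,\beta\le4}.
\]
Let $m$ be the largest multiplicity of a root of $f$ on the Riemann sphere, with $m=\infty$ for $f=0$.
Give the quadratics $q(z)=y\cdot\xi(z)$ the inner product of the vectors $y$, which is the polarised discriminant.

\begin{theorem}\label{thm:leaves}
The leaves, their Zariski closures and their dimensions are as in Table~\ref{tab:leaves}.
Each closure is irreducible and is a union of leaves.
The inclusions among the closures are generated by
\begin{gather*}
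 O\subset A,\qquad A\subset VII,\qquad A\subset OO,\qquad VII\subset V,\qquad VII\subset VI,\qquad OO\subset VI,\\
 V\cup VI\subset II\cap IV,\qquad II\cup IV\subset I,\qquad I\subset S.
\end{gather*}
Hence the class of a system is given by the smallest of these varieties that contains its sextic at any one regular point.
\end{theorem}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{5.3cm}|p{5.6cm}|c|}
\hline
Class & Leaf & Closure & Dim.\\
\hline\hline
$O$ & $f=0$ & $f=0$ & 0\\
$A$ & $[6]$ & $m\ge6$ & 2\\
$VII$ & $[51]$ & $m\ge5$ & 3\\
$OO$ & $[33]$ & cubes of quadratics & 3\\
$V$ & $[411]$ and $[42]$ & $m\ge4$ & 4\\
$VI$ & $[3111]$ with cross-ratio $e^{\pm i\pi/3}$ & orbits of \eqref{eq:triple} with $a_1^2=3a_0a_2$ & 4\\
$II$ & all other $[3111]$, and $[321]$ & $m\ge3$ & 5\\
$IV$ & $q_1^3+q_2^3$ & every element of $\cA_f$ has an eigenvalue of multiplicity at least $3$ & 5\\
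$I$ & $q_1^3+q_2^3+q_3^3$ & $\Delta=0$ & 6\\
$S$ & $\Delta\ne0$ & $\C^7$ & 7\\
\hline
\end{tabular}
\caption{The leaves in the space of sextics.
Square brackets list root multiplicities, and the $q_j$ range over mutually orthogonal non-isotropic quadratics.}
\label{tab:leaves}
\end{table}

\begin{proof}
In every row of Table~\ref{tab:ten} other than $S$, the vector $e_\infty$ spans the socle of the first factor.
Then $\ip{\cdot}{e_\infty}$ is a character, so every invertible null line is spanned by some $X(x)$.
The leaf is therefore the union, over the regular points $x$, of the $GL(2,\C)$-orbits of $f=\theta\big((\xi_iX_i)^3X^{-1}\big)$.
A factor $\C$ with coordinate $x_j$ contributes $\xi_j^3/x_j$.
A first factor $\cT_2$, $\cT_3$ or $\cG_k$ contributes nothing, since $\fm^3=0$ there.
We obtain
\begin{gather*}
 f_O=0,\qquad f_A=\frac16,\qquad f_{VII}=-6z^5-4wz^6,\qquad f_{OO}=\frac{z^3}{x_3},\qquad f_{VI}=\frac{z^3}{x_3}-\frac12,\\
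 f_V=-\frac{3z^4}{2w}-\frac{\bar wz^6}{2w^2},\qquad f_{II}=\frac{z^3}{x_3}+f_V,\qquad
 f_{IV}=\frac{\xi_2^3}{x_2}+\frac{\xi_3^3}{x_3},\qquad f_I=\frac{\xi_1^3}{x_1}+f_{IV}.
\end{gather*}

\paragraph{Case $m\ge3$:}
The sextics with $m\geq5$ form the orbits of $f_O$, $f_A$ and $f_{VII}$.
In general, move a root of multiplicity $m$ to $0$ and write
\begin{equation}\label{eq:triple}
 f=z^3(a_0+a_1z+a_2z^2+a_3z^3).
\end{equation}
The substitution $z\mapsto z/(1+kz)$ fixes $a_0$ and sends $(a_1,a_2)$ to $(a_1+3a_0k,\ a_2+2a_1k+3a_0k^2)$.
It preserves $a_1^2-3a_0a_2$, and for $m=3$ or $4$ it can be used to make $a_2=0$.
What remains is one of the following.
\begin{itemize}
\item If $a_0=0$ and $a_1\ne0$, we have exactly the sextics $f_V$.
\item If $a_0a_1\ne0$, we have exactly the sextics $f_{II}$.
\item If $a_0\ne0$ and $a_1=0$, we have the orbit of $f_{VI}$ when $a_3\neq0$, and that of $f_{OO}$ when $a_3=0$.
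\end{itemize}
For type $[3111]$, the equation $a_1^2=3a_0a_2$ is the usual condition for the four roots to have cross-ratio $e^{\pm i\pi/3}$.
This identifies the first seven leaves.

Each stated closure for $A$, $VII$, $V$, $VI$ and $II$ is swept out from an irreducible closed set of sextics \eqref{eq:triple} that is invariant under the stabiliser of $z=0$.
It is therefore irreducible, and it is closed because the Riemann sphere is compact.
The leaf is dense in it, and moving the multiple root adds one to the dimension.
The closure of $OO$ is $OO\cup A\cup O$.
On $a_1^2=3a_0a_2$, the condition $a_0=0$ forces $m\geq5$, so the closure of $VI$ is $VI\cup OO\cup VII\cup A\cup O$.
The inclusions among these seven closures follow.

\paragraph{Case $IV$:}
The orbits of $f_{IV}$ are the sextics $q_1^3+q_2^3$ of the table.
Their closure is irreducible, has dimension at most $5$, and contains $q_1^3+q_2^3$ for every orthogonal pair.
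The pair $z^2,z$ shows that it contains the leaf $VI$.
For any quadratic $q$, the quadratics $q_\pm=z^2\pm\varepsilon q-\frac14\varepsilon^2\ip qq$ are orthogonal, and $(q_+^3-q_-^3)/6\varepsilon\to z^4q$ as $\varepsilon\to0$.
So it also contains the leaf $V$, and its dimension is $5$.

The eigenvalue condition in the table is Zariski closed, and says that some local factor has dimension at least $3$.
By Table~\ref{tab:ten} it holds exactly on the leaves $IV$, $V$, $VI$, $VII$, $OO$, $A$ and $O$.
All of these lie in the closure of $IV$, so the condition defines that closure.

\paragraph{Cases $I$ and $S$:}
The orbits of $f_I$ are the sextics $q_1^3+q_2^3+q_3^3$ of the table, and they form an irreducible set.
The trace form of an algebra is nondegenerate exactly when there are no nonzero nilpotents, so the leaf $S$ is $\{\Delta\neq0\}$.
Every component of the hypersurface $\Delta=0$ has dimension $6$, and all leaves other than $I$ and $S$ have dimension at most $5$.
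Hence this hypersurface is the closure of $I$.
\end{proof}

Theorem~\ref{thm:leaves} gives the vanishing table and the Hasse diagram of Ref.~\cite{CK}, with the varieties defined by roots and eigenvalues instead of by lists of covariants.
The multi-ratio description of class $IV$ in that paper also follows.
If $q_1^3+q_2^3$ has distinct roots, then it is a product of three quadratics from one pencil.
Its roots can then be moved to $0,\infty;\ 1,k;\ \lambda,\mu$ with $k=\lambda\mu$, which is the condition $M_6=-1$.
Put $y_1=1+k$ and $y_2=\lambda+\mu$.
Any sextic with these roots is proportional to
\[
 (z^2-h_1z+k)^3-(z^2-h_2z+k)^3,\qquad h_1+h_2=y_1+y_2,\quad h_1h_2=y_1^2-y_1y_2+y_2^2,
\]
and this is its only expression as a sum of two cubes from the pencil.
The two quadratics are orthogonal when $h_1h_2=4k$, that is, when
\[
 \lambda^2\mu^2-\lambda^2\mu-\lambda\mu^2+\lambda^2+\mu^2-\lambda-\mu+1=0.
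\]
This is the second condition of Ref.~\cite{CK}.

\section{Conclusion and Future Directions}

The ten conformal classes are the ten Frobenius algebras of dimension five.
For the seven algebras that are products of $\cT_k$'s, the dimensions of the factors form the partition of $5$ recorded in Ref.~\cite{CK} as the B\^ocher bracket.
The three classes without a bracket are those with a factor that needs more than one generator.
The local factors also account for the systems on spaces of constant curvature.

\begin{corollary}
Up to isometry and constant rescaling of the metric, there are ten nondegenerate second-order superintegrable systems on complex Euclidean $3$-space.
Two lie in class $V$, and one lies in each other class except $S$.
There are six on the complex $3$-sphere, one in each of the classes $S$, $I$, $II$, $IV$, $VI$ and $OO$.
\end{corollary}

\begin{proof}
Recall that $\lambda\,dx_idx_i$ has constant curvature exactly when $\lambda=\ip Xc^{-2}$ for a vector $c\ne0$, and is flat exactly when $c$ is null.
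We must decide when such a $\lambda$ lies in \eqref{eq:model}.
On the null cone, the potentials have poles only along the hyperplane sections $\chi(X)=0$.
A hyperplane section of this cone is irreducible and spans its hyperplane.
So $\lambda\in\cV$ forces $\ip{\cdot}c$ to be a multiple of a character $\chi$, and conversely $\chi(X)^{-2}\in\cV$.
Then $c$ spans the socle of the local factor of $\chi$, and it is null exactly when that factor is not $\C$.

The equivalences in Theorem~\ref{thm:bijection} respect the local factors.
Indeed, these are the joint generalised eigenspaces of the $M_i$, and multiplication by $d$ preserves them.
So we are counting algebras with a marked local factor, up to isomorphism.
In Table~\ref{tab:ten} there are ten whose marked factor is not $\C$, and six whose marked factor is $\C$.
\end{proof}

Formula \eqref{eq:model} and the proof of Theorem~\ref{thm:model} make sense for Frobenius algebras of any dimension $n+2$.
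For $n>3$, however, the conclusion of Theorem~\ref{thm:45} has to be taken as a hypothesis, and equation \eqref{eq:sigma} controls only the Ricci part of the commutators.
The Weyl part becomes a condition on $P$, of the kind found in Ref.~\cite{KSV2}.
This suggests that the abundant systems of that paper are classified in every dimension by commutative Frobenius algebras of dimension $n+2$.
Only the case $n=3$ is proved here.

\end{document}
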